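\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mtheorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\den}{den}

\title[Sums of two squares and an odd power]{Sums of two squares and an odd power\\ without Schinzel's hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove unconditional results on the equation $x^2+y^2+z^k=m$ for odd $k\geq5$. For a fixed modulus $q$ and all but $O(N^{1-3/(2k+2)+\eps})$ integers $|m|\leq N$, every system of $p$-adic integral solutions is congruent modulo $q$ to an integral solution. Even for solubility alone, this improves on the known exponent $1-1/k$. For $k=5$ we give polynomial identities which solve the equation in $\Z[1/2]$ for every $m$, and in $\Z$ for every $m$ in two arithmetic progressions.
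\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k\geq3$ be odd, let $m$ be an integer, and let $\X_m$ be the affine scheme over $\Z$ given by
\begin{equation}\label{main}
x^2+y^2+z^k=m.
\end{equation}
The variables may have either sign. Elkies and Kaplansky \cite{EK} used polynomial identities to solve \eqref{main} for $k=3$ and every $m$. Jagy and Kaplansky \cite{JK} found infinitely many insoluble cases for $k=9$, and conjectured that there are none when $k$ is prime. Dietmann and Elsholtz \cite{DE16} exhibited failures of strong approximation.

Gundlach \cite{Gun} explained such failures by Brauer--Manin obstructions. His main theorem assumes Schinzel's hypothesis (H). It states that a point of $\prod_p\X_m(\Z_p)$ orthogonal to certain quaternion algebras can be approximated in the variable $z$ by points of $\X_m(\Z)$. The conjecture of Jagy and Kaplansky follows. Still under (H), Mitankin \cite{Mit} treated other affine Ch\^atelet surfaces, and Cao, Wei and Xu \cite{CWX} obtained approximation in all variables for a large class of norm equations.

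Much less is known without (H). Davenport and Heilbronn \cite{DH} solved \eqref{main} for almost all $m>0$. The best bound we know of for the number of exceptions up to $N$ is Br\"udern's $O(N^{1-1/k+\eps})$; see \cite[Satz 4.2]{Bru} and the account in \cite{DE08}. The recent constructions of Iyer \cite{Iye} and of Grechuk and Agbanwa \cite{GA} concern cubic polynomials and certain polynomials of even degree, such as $z^6-4$.

Our first aim is to remove (H) from Gundlach's theorem outside a thin set of $m$. We call $m$ \emph{liftable modulo $q$} if every point of $\prod_p\X_m(\Z_p)$ is congruent modulo $q$, in all three variables, to a point of $\X_m(\Z)$.

\begin{mtheorem}\label{thmA}
Let $k\geq5$ be odd, $q\geq1$ and $\eps>0$. The number of integers $|m|\leq N$ that are not liftable modulo $q$ is
\[
O_{k,q,\eps}\bigl(N^{1-\frac{3}{2k+2}+\eps}\bigr).
\]
\end{mtheorem}
\begin{proof}
See Theorem \ref{lift}.
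\end{proof}

\begin{mtheorem}\label{thmB}
Let $k\geq5$ be odd. All but $O_{k,\eps}(N^{1-3/(2k+2)+\eps})$ integers $|m|\leq N$ are of the form $x^2+y^2+z^k$ with $x,y,z\in\Z$.
\end{mtheorem}
\begin{proof}
See Corollary \ref{soluble}.
\end{proof}

For $k=5$ the exponent drops from $4/5$ to $3/4$. Br\"udern's solutions are positive, which leaves only $N^{1/k}$ values of $z$. We take $z$ negative with $|z|^k$ much larger than $N$, so our theorems say nothing about positive solutions. The price is that we must correlate sums of two squares in short intervals with very large shifts. For this we use the spectral method of Iwaniec \cite[Chapter 12]{Iwa} and Chamizo \cite{Cha99,Cha20}. The factor $z_1-z_2$ of the shift $z_1^k-z_2^k$ lets us reach the exponent that this method would give under the Ramanujan conjecture. To pass from $z$ to all three variables we use the action of the norm one torus, as do Cao, Wei and Xu.

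Our second aim is to have no exceptional set. We know of no earlier result of the following kind for an odd exponent greater than $3$.

\begin{mtheorem}\label{thmC}
Let $k=5$.
\begin{itemize}
\item[a)] Every integer $m$ is of the form $x^2+y^2+z^5$ with $x,y,z\in\Z[1/2]$ and $4z\in\Z$. If $m\neq0$, then $\X_m(\Z[1/2])$ is Zariski dense in the surface $\X_m\otimes\Q$.
\item[b)] Every multiple of $64$ and every odd multiple of $972$ is of the form $x^2+y^2+z^5$ with $x,y,z\in\Z$.
\end{itemize}
\end{mtheorem}
\begin{proof}
See Theorems \ref{progressions} and \ref{dyadic}.
\end{proof}

Thus the conjecture of Jagy and Kaplansky holds for $k=5$ once $2$ is inverted. We do not prove it over $\Z$ for any $k\geq5$. Nor do we remove (H) from Gundlach's theorem for an individual $m$, since the exceptional set in Theorem \ref{thmA} depends on $q$.

\section{Preliminaries}

We write $e(t)=e^{2\pi it}$. Let $\chi$ be the nontrivial character modulo $4$, let $c_d(n)$ be Ramanujan's sum, and let $r(n)$ be the number of $\alpha\in\Z[i]$ of norm $\Nm\alpha=n$. The number and the sum of the divisors of $n$ are $\tau(n)$ and $\sigma(n)$.

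\subsection{Gauss sums}

For $\xi=a/d\in\Q/\Z$ in lowest terms, put $\den\xi=d$. The evaluation of quadratic Gauss sums gives
\begin{equation}\label{gauss}
g(\xi):=\frac1{d^2}\sum_{x,y\bmod d}e(\xi(x^2+y^2))=
\begin{cases}
\chi(d)/d,&d\text{ odd},\\
0,&d\equiv2\bmod4,\\
2i\chi(a)/d,&4\mid d.
\end{cases}
\end{equation}
Let $b_d(n):=\sum_{\den\xi=d}g(\xi)e(-\xi n)$. This has period $d$ in $n$ and is multiplicative in $d$.

\begin{lemma}\label{beta}
The number $b_d(n)$ is real and $|b_d(n)|\leq4\gcd(d,n)/d$. For $0\neq n\in\Z_p$, the sum $\beta_p(n):=\sum_{j\geq0}b_{p^j}(n)$ is nonnegative. It is at least $1-1/p$ if $n$ is a sum of two squares in $\Z_p$, in particular if $p\nmid2n$.
\end{lemma}
\begin{proof}
For odd $d$ we have $b_d(n)=\chi(d)c_d(n)/d$. Further, $b_2=0$, and for $j\geq2$ the number $b_{2^j}(n)$ is $\chi(n/2^{j-2})$ if $2^{j-2}\mid n$ and zero otherwise. This gives the first assertion. With $v=v_p(n)$ it also gives
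\[
\beta_2(n)=1+\chi(n/2^v),\qquad
\beta_p(n)=\Bigl(1-\frac{\chi(p)}p\Bigr)\sum_{j=0}^v\chi(p)^j\quad(p\text{ odd}),
\]
from which the rest follows.
\end{proof}

\subsection{Maass forms}

Let $f_1,f_2,\dots$ be an orthonormal basis of Hecke--Maass cusp forms for $\mathrm{SL}_2(\Z)$, with Laplace eigenvalues $\frac14+t_j^2$ and Hecke eigenvalues $\lambda_j(n)$. The $t_j$ are real, and we may take $t_j>1$. Let $E(\cdot,s)$ be the Eisenstein series and put $\eta_t(n)=\sum_{ab=n}(a/b)^{it}$. On the upper half-plane let $u(\zeta,\zeta')=|\zeta-\zeta'|^2/(4\operatorname{Im}\zeta\operatorname{Im}\zeta')$.

For a smooth function $K$ with compact support in $(0,\infty)$ set
\[
h(t)=4\pi\int_0^\infty K(u)P_{-1/2+it}(1+2u)\,du,
\]
where $P_s$ is the Legendre function. Applying the $\ell$-th Hecke operator to the pre-trace formula \cite[Theorem 7.4]{Iwa} gives (compare \cite[\S2]{Cha20})
\begin{equation}\label{pretrace}
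\begin{split}
\sum_{\substack{\gamma\in M_2(\Z)\\ \det\gamma=\ell}}K(u(\gamma i,i))
={}&24\sigma(\ell)\int_0^\infty K(u)\,du+2\sqrt\ell\sum_j\lambda_j(\ell)h(t_j)|f_j(i)|^2\\
&+\frac{\sqrt\ell}{2\pi}\int_\R\eta_t(\ell)h(t)|E(i,\tfrac12+it)|^2\,dt.
\end{split}
\end{equation}

\begin{lemma}\label{spectral}
For $R,n,x\geq1$ and $\eps>0$ we have
\begin{align}
\int_{-R}^R|E(i,\tfrac12+it)|^2\,dt&\ll R^2,\label{eis}\\
\sum_{n\leq x}\lambda_j(n)^2&\ll_\eps t_j^\eps x,\label{rs}\\
\sum_{t_j\leq R}\lambda_j(n)^2&\ll_\eps(Rn)^\eps(R^2+n^{1/2}),\label{kuz}\\
\sum_{t_j\leq R}|f_j(i)|^4&\ll_\eps R^{2+\eps}.\label{fourth}
\end{align}
\end{lemma}
\begin{proof}
All four bounds are known. For \eqref{eis} and \eqref{rs} see \cite[Proposition 7.2 and Chapter 8]{Iwa}. The bound \eqref{kuz} comes from Kuznetsov's formula; see \cite[\S2]{Cha20}.

Fourth moments at Heegner points are the subject of \cite{AH}. We recall how \eqref{fourth} follows from older results. Put
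\[
L_j(s)=L(s,f_j)L(s,f_j\otimes\chi)=\tfrac14L(2s,\chi)\sum_{n\geq1}r(n)\lambda_j(n)n^{-s}.
\]
Waldspurger's formula \cite{Wal,Zha} says that $|f_j(i)|^2$ is an absolute constant times $L_j(\frac12)/L(1,\operatorname{sym}^2f_j)$. The denominator is $\gg t_j^{-\eps}$ by \cite{HL}. The analytic conductor of $L_j$ is $\asymp t_j^4$. For $t_j\leq R$, the approximate functional equation \cite[Theorem 5.3]{IK} therefore gives
\[
L_j(\tfrac12)\ll1+R^{\eps}\int_\R\Bigl|\sum_{n\leq R^{2+\eps}}a_n(v)\lambda_j(n)\Bigr|e^{-v^2/2}\,dv
\]
with coefficients $a_n(v)\ll R^\eps n^{-1/2}$ independent of $j$. Now apply Cauchy's inequality and the spectral large sieve \cite[Theorem 2]{DI} in the form
\[
\sum_{t_j\leq R}\Bigl|\sum_{n\leq M}a_n\lambda_j(n)\Bigr|^2\ll(RM)^\eps(R^2+M)\sum_{n\leq M}|a_n|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{transform}
Let $U\gg1$ and $T\geq1$. Suppose that $K$ is supported on an interval of length $O(U/T)$ on which $u\asymp U$, and that $K^{(n)}\ll_n(T/U)^n$ for all $n\geq0$. Then for real $t$
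\[
h(t)\ll U^{1/2}\log(2+U)\,T^{-1}(1+|t|)^{-1/2}(1+|t|/T)^{-4}.
\]
\end{lemma}
\begin{proof}
Write $1+2u=\cosh\rho$, so that $\rho\gg1$ and $e^\rho\asymp U$. Mehler's formula reads
\[
P_{-1/2+it}(\cosh\rho)=\frac{\sqrt2}{\pi}\int_0^\rho\frac{\cos(ts)\,ds}{\sqrt{\cosh\rho-\cosh s}},
\]
and $\cosh\rho-\cosh s\gg e^\rho\min(1,\rho-s)$. The integral is thus $O(\rho e^{-\rho/2})$. For large $|t|$, split it at $\rho-1/|t|$. The second mean value theorem on the first part and the trivial bound on the second give $O(e^{-\rho/2}|t|^{-1/2})$. This proves the lemma without the last factor.

The function $P_{-1/2+it}(1+2u)$ is an eigenfunction of $\Delta=\frac{d}{du}u(u+1)\frac{d}{du}$ with eigenvalue $-(\frac14+t^2)$. Hence $\Delta^2K$ has transform $(\frac14+t^2)^2h(t)$. As $\Delta^2K\ll T^4$, the last factor follows.
\end{proof}

\section{Singular series}\label{secsing}

In Sections \ref{secsing} to \ref{secsa} we let $k\geq5$ be odd and replace $z$ by $-z$. The equation becomes
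\begin{equation}\label{normeq}
\Nm\alpha=m+z^k,\qquad\alpha=x+iy.
\end{equation}
In this section we bound the expected number of solutions from below.

\subsection{Construction}

Put $\delta=3/(2k+2)\leq1/4$. Fix $0<\eps<\delta/10$, a positive multiple $q$ of $4$, and a residue class $z_0\bmod q$. Implied constants may depend on $k,q,\eps$. For large $N$ let
\[
L=\log N,\qquad Z=N^\delta,\qquad Q=ZN^{-\eps},\qquad
\cZ=\{z\in\Z\mid Z<z\leq2Z,\ z\equiv z_0\bmod q\}.
\]
We call $m$ \emph{$(q,z_0)$-admissible} if, for each prime $p\mid q$, the number $m+z_0^k$ is a sum of two squares in $\Z_p$ and $v_p(m+z_0^k)\leq v_p(q)-3$. The elements of $1+p^3\Z_p$ are squares, so the same then holds for $m+z^k$ whenever $z\in z_0+q\Z_p$.

Let $\E$ denote the mean over $z\in z_0+q\widehat\Z$, and define
\[
r_Q(n)=\pi\sum_{d\leq Q}b_d(n),\qquad a_d(m)=\E\,b_d(m+z^k),\qquad\Sing(m)=\sum_{d\leq Q}a_d(m).
\]
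By the Chinese remainder theorem, $a_d(m)$ is multiplicative in $d$.

\begin{lemma}\label{majorant}
Let $A$ be the multiplicative function with $A(p^j)=4kq(j+1)p^{-\lceil j/k\rceil}$ for $j\geq1$. Then $\E|b_d(m+z^k)|\leq A(d)$ for all $m$. Moreover,
\[
\sum_{j\geq1}A(p^j)p^{j\eta}\ll\frac1p\qquad\text{for }0\leq\eta\leq\min\Bigl(\frac1{2k},\frac1{\log p}\Bigr).
\]
\end{lemma}
\begin{proof}
If $p^s\mid m+z^k$, then $z$ is within $p^{-s/k}$ of one of the $k$ roots of this polynomial in $\overline{\Q}_p$. So $z$ lies in one of at most $k$ classes modulo $p^{\lceil s/k\rceil}$, and this has probability at most $kqp^{-\lceil s/k\rceil}$. Lemma \ref{beta} gives
\[
\E|b_{p^j}(m+z^k)|\leq4kq\sum_{s=0}^jp^{s-j-\lceil s/k\rceil}\leq A(p^j),
\]
since $s-\lceil s/k\rceil$ is nondecreasing. In the second assertion, each term with $j\leq2k$ is $O(1/p)$, and each later term is $O(jp^{-j/(2k)})$.
\end{proof}

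From now on $C$ denotes a sufficiently large constant depending on $k$ and $q$. The lemma shows that $\sum A(d)\ll L^C$, where $d$ runs over all integers without prime factors above $N$. Splitting $\cZ$ into complete periods for each $d$ and one incomplete period, we obtain
\begin{equation}\label{model}
\sum_{z\in\cZ}r_Q(m+z^k)=\pi|\cZ|\Sing(m)+O\Bigl(\sum_{d\leq Q}dA(d)\Bigr)=\pi|\cZ|\Sing(m)+O(QL^C).
\end{equation}

\subsection{Small primes}

Put
\[
Y=\exp(L^{2/3}),\qquad Y_1=\exp(L^{3/4}),\qquad\vartheta=\exp(-L^{1/12}).
\]
We call an integer \emph{smooth} if it has no prime factor above $Y$.

\begin{lemma}\label{small}
The sum of $A(d)$ over all smooth $d>Y_1$ is $O(\vartheta L^C)$. If $m$ is $(q,z_0)$-admissible, then the sum of $a_d(m)$ over all smooth $d\leq Y_1$ is $\gg L^{-k-1}$.
\end{lemma}
\begin{proof}
For the first assertion, insert the factor $(d/Y_1)^\eta$ with $\eta=1/\log Y$ and use Lemma \ref{majorant}. Note that $Y_1^{-\eta}=\vartheta$. The second sum is consequently
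\[
\prod_{p\leq Y}\E\,\beta_p(m+z^k)+O(\vartheta L^C).
\]
By Lemma \ref{beta}, the factors with $p\mid q$ are at least $1/2$. For $p\nmid q$, let $\rho_m(p)$ be the number of roots of $m+z^k$ modulo $p$. Then the factor is at least $(1-1/p)(1-\rho_m(p)/p)$. Since $0$ and $1$ are not both roots, $\rho_m(p)\leq\min(k,p-1)$. Mertens' theorem finishes the proof.
\end{proof}

\subsection{Large primes}

Let $\cD$ be the set of squarefree integers $d>1$ all of whose prime factors exceed $Y$.

\begin{lemma}\label{large}
Let $Y\leq D\leq Q$ and let $I\subseteq(D,2D]$ be an interval. Put $B(m)=\sum_{d\in\cD\cap I}a_d(m)$. Then $|B(m)|\leq\vartheta$ for all but $N^{2/3+o(1)}$ integers $|m|\leq N$, uniformly in $I$.
\end{lemma}
\begin{proof}
For $p>Y$ we have $a_p(m)=\chi(p)(\rho_m(p)-1)/p$. As a function of $m$, this has period $p$, mean zero, and absolute value at most $k/p$.

Let $\nu$ be the largest integer with $(2D)^{2\nu}\leq N$. Then $2\leq\nu\leq L^{1/3}$ and $(2D)^\nu>N^{\nu/(2\nu+2)}\geq N^{1/3}$. The function $\Phi(t)=3(\sin(\pi t/2)/(\pi t/2))^2$ is at least $1$ on $[-1,1]$, and its Fourier transform is supported in $[-\frac12,\frac12]$. By Poisson summation, $\sum_m\Phi(m/N)F(m)$ is $N\int\Phi$ times the mean of $F$ for every $F$ of period at most $N$.

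We apply this to $F=a_{d_1}\cdots a_{d_{2\nu}}$. Its mean vanishes if some prime divides exactly one of the $d_j$. Using $d_j^{-1}\leq D^{-1/2}d_j^{-1/2}$, we get
\begin{align*}
\sum_{|m|\leq N}B(m)^{2\nu}
&\ll ND^{-\nu}\prod_{Y<p\leq2D}\Bigl(1+\sum_{s=2}^{2\nu}\binom{2\nu}{s}\frac{k^s}{p^{s/2}}\Bigr)\\
&\leq ND^{-\nu}\exp(O(\nu^2\log L))\leq N^{2/3+o(1)}.
\end{align*}
Since $\vartheta^{-2\nu}=N^{o(1)}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lower}
For all but $O(N^{2/3+\eps})$ of the $(q,z_0)$-admissible integers $|m|\leq N$ we have
\[
\sum_{z\in\cZ}r_Q(m+z^k)\gg ZL^{-k-1}.
\]
\end{lemma}
\begin{proof}
Let $m\neq0$. For $p>Y$, the mean $\E\,c_{p^j}(m+z^k)$ is the number of roots of $m+z^k$ modulo $p^j$ minus the number modulo $p^{j-1}$. By Hensel's lemma it vanishes if $j\geq2$ and $p\nmid m$. So the terms of $\Sing(m)$ with $p^2\mid d$ for some $p>Y$ contribute
\[
\ll L^C\sum_{p\mid m,\ p>Y}\frac1p\ll L^{C+1}/Y.
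\]
By Lemma \ref{small}, the terms whose smooth part exceeds $Y_1$ contribute $O(\vartheta L^{2C})$. Hence
\[
\Sing(m)=\sum_{\substack{d_1\leq Y_1\\ d_1\text{ smooth}}}a_{d_1}(m)\Bigl(1+\sum_{\substack{d_2\in\cD\\ d_2\leq Q/d_1}}a_{d_2}(m)\Bigr)+O(\vartheta L^{2C}).
\]
Each inner sum splits into $O(L)$ sums as in Lemma \ref{large}. Only $O(LY_1)=N^{o(1)}$ intervals occur in total, and they do not depend on $m$. Outside the union of their exceptional sets, all inner sums are $O(\vartheta L)$. Lemma \ref{small} then gives $\Sing(m)\gg L^{-k-1}$, and we conclude by \eqref{model}.
\end{proof}

\section{Variance}

We keep the notation of Section \ref{secsing} and compare $r$ with $r_Q$. Put $X=Z^k$ and $T=X/N=N^{(k-2)/(2k+2)}$. The choice of $\delta$ and the assumption $k\geq5$ give
\begin{equation}\label{sizes}
T=\frac{N^{1/2}}Z,\qquad Z^{(k-1)/4}\leq\frac{N^{1/2}}Z,\qquad\frac{QX^{1/2}}N\leq N^{-1/8}.
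\end{equation}
Fix a smooth function $W\geq0$ supported in $[-2,2]$ with $W\geq1$ on $[-1,1]$, and let $w=\int W$. Let $\kappa(n)=(3+(-1)^n)/4$. For $z_1,z_2\in\cZ$ we write
\[
[F,G]=\sum_mW(m/N)\,\kappa(m+z_0)\,F(m+z_1^k)\,G(m+z_2^k).
\]
Note that $\kappa(m+z_0)=\kappa(m+z^k)$ for all $z\in\cZ$. If $z_1>z_2$, then $\ell=(z_1^k-z_2^k)/4$ is a positive integer, and we put
\[
M(\ell)=6wN\sigma(\ell)/\ell.
\]

\begin{lemma}\label{rr}
We have $\sum_{z_1>z_2}\bigl|[r,r]-M(\ell)\bigr|\ll N^{1+\eps}Z$.
\end{lemma}
\begin{proof}
To $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ attach $\alpha=(a+d)+i(b-c)$ and $\alpha'=(a-d)+i(b+c)$. This identifies the integral matrices of determinant $\ell$ with the pairs of Gaussian integers satisfying $\alpha\equiv\alpha'\bmod2$ and $\Nm\alpha-\Nm\alpha'=4\ell$. Moreover, $u(\gamma i,i)=\Nm\alpha'/(4\ell)$.

Suppose that the norms are $n+4\ell$ and $n$. For even $n$ the congruence is automatic. For odd $n$ it holds for exactly one of $\alpha$ and $i\alpha$. So there are $\kappa(n)r(n+4\ell)r(n)$ matrices with $\Nm\alpha'=n$, and $[r,r]$ is the left side of \eqref{pretrace} for
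\[
K(u)=W\bigl((4\ell u-z_2^k)/N\bigr).
\]
The first term on the right side is $M(\ell)$. Lemma \ref{transform} applies with $U=X/\ell$ and gives, uniformly in $z_1$ and $z_2$,
\begin{equation}\label{hbound}
\sqrt\ell\,h(t)\ll LX^{1/2}T^{-1}(1+|t|)^{-1/2}(1+|t|/T)^{-4}.
\end{equation}

Now factor $\ell=\ell_1\ell_2$, where
\[
\ell_1=\frac{z_1-z_2}4\leq Z,\qquad\ell_2=\frac{z_1^k-z_2^k}{z_1-z_2}\ll Z^{k-1}.
\]
Put $\lambda_j^*(n)=\sum_{d\mid n}|\lambda_j(d)|$. The Hecke relation
\[
\lambda_j(\ell_1\ell_2)=\sum_{d\mid\gcd(\ell_1,\ell_2)}\mu(d)\lambda_j(\ell_1/d)\lambda_j(\ell_2/d)
\]
shows that $|\lambda_j(\ell)|\leq\lambda_j^*(\ell_1)\lambda_j^*(\ell_2)$. Also $\lambda_j^*(n)^2\leq\tau(n)\sum_{d\mid n}\lambda_j(d)^2$.

Let $R\geq1$ and let $\eps'>0$ be small. Each value of $\ell_1$ comes from at most $Z$ pairs, so \eqref{rs} and \eqref{fourth} give
\[
\sum_{t_j\leq R}|f_j(i)|^4\sum_{z_1>z_2}\lambda_j^*(\ell_1)^2\ll(RN)^{\eps'}Z^2R^2.
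\]
From \eqref{kuz} we get
\[
\sum_{z_1>z_2}\sum_{t_j\leq R}\lambda_j^*(\ell_2)^2\ll(RN)^{\eps'}Z^2(R^2+Z^{(k-1)/2}).
\]
By Cauchy's inequality,
\[
\sum_{z_1>z_2}\sum_{t_j\leq R}|\lambda_j(\ell)|\,|f_j(i)|^2\ll(RN)^{\eps'}Z^2R\,(R+Z^{(k-1)/4}).
\]
The continuous spectrum satisfies the same bound, by \eqref{eis} and $|\eta_t(\ell)|\leq\tau(\ell)$. We combine this with \eqref{hbound} and sum over dyadic values of $R$. The total is
\[
\ll N^\eps Z^2X^{1/2}T^{-1/2}(T+Z^{(k-1)/4})=N^{1/2+\eps}Z^2(T+Z^{(k-1)/4}),
\]
which is $O(N^{1+\eps}Z)$ by \eqref{sizes}.
\end{proof}

\begin{lemma}\label{mixed}
For $z_1>z_2$, each of $[r,r_Q]$, $[r_Q,r]$ and $[r_Q,r_Q]$ equals $M(\ell)+O(N^{1+\eps}/Q)$.
\end{lemma}
\begin{proof}
Let $z\in\cZ$ and $\den\xi\leq2Q$. The function $W((x^2+y^2-z^k)/N)$ on $\R^2$ has integral $\pi wN$ and support of area $O(N)$. Its derivatives of order $s$ are $O_s((X^{1/2}/N)^s)$. Apply Poisson summation modulo $\den\xi$. By the last inequality in \eqref{sizes}, repeated integration by parts makes the nonzero frequencies negligible. Thus, for $F=r$,
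\begin{equation}\label{twist}
\sum_mW(m/N)F(m+z^k)e(\xi(m+z^k))=\pi wNg(\xi)+O(N^{-1}).
\end{equation}
Distinct fractions with denominators at most $2Q$ are $\gg N^{-1/2}$ apart. So Poisson summation in $m$ gives \eqref{twist} for $F=r_Q$ too, provided that $\den\xi\leq Q$ or $g(\xi)=0$.

Suppose that $\den\xi\leq Q$ and $g(\xi)\neq0$. Then either $\den(\xi+\frac12)=\den\xi$ or $g(\xi+\frac12)=0$. Hence \eqref{twist} holds at $\xi$ and at $\xi+\frac12$ for both choices of $F$. We expand $\kappa$ and one factor $r_Q(n)=\pi\sum_{\den\xi\leq Q}\overline{g(\xi)}e(\xi n)$. Each of the three sums becomes
\[
\pi^2wN\sum_{\den\xi\leq Q}\overline{g(\xi)}\,\frac{3g(\xi)+g(\xi+\frac12)}4\,e(\pm4\ell\xi)+O(1)
=\pi^2wN\sum_{d\leq Q}\frac{\psi(d)c_d(4\ell)}{d^2}+O(1).
\]
Here, by \eqref{gauss}, $\psi(d)$ is $\frac34$, $0$, $2$ or $4$ according as $v_2(d)$ is $0$, $1$, $2$ or larger.

As $|c_d(4\ell)|\leq\gcd(d,4\ell)$, extending the last sum to all $d$ changes it by $O(\tau(4\ell)/Q)$. We have $c_4(4\ell)=2$ and $c_{2^j}(4\ell)=4c_{2^{j-2}}(\ell)$ for $j\geq3$. The complete sum is therefore
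\[
\Bigl(\frac34+\frac14+\sum_{j\geq1}\frac{c_{2^j}(\ell)}{4^j}\Bigr)\sum_{d\text{ odd}}\frac{c_d(\ell)}{d^2}
=\sum_{d\geq1}\frac{c_d(\ell)}{d^2}=\frac{6\sigma(\ell)}{\pi^2\ell}.\qedhere
\]
\end{proof}

\begin{corollary}\label{variance}
We have
\[
\sum_{|m|\leq N}\Bigl|\sum_{z\in\cZ}(r-r_Q)(m+z^k)\Bigr|^2\ll N^{1+2\eps}Z.
\]
\end{corollary}
\begin{proof}
The left side is at most $2\sum_{z_1,z_2}[r-r_Q,r-r_Q]$. We have $r(n)\leq4\tau(n)$, and $r_Q(n)\ll\tau(n)L$ by Lemma \ref{beta}. So the terms with $z_1=z_2$ contribute $O(N^{1+\eps}Z)$. In the other terms the four copies of $M(\ell)$ cancel. By Lemmas \ref{rr} and \ref{mixed}, what remains is $O(N^{1+\eps}Z+N^{1+\eps}Z^2/Q)$.
\end{proof}

\section{Approximation outside a thin set}\label{secsa}

We begin with the variable $z$.

\begin{theorem}\label{atz}
Let $4\mid q$ and $z_0\in\Z$. For all but $O(N^{1-\delta+3\eps})$ of the $(q,z_0)$-admissible integers $|m|\leq N$, equation \eqref{normeq} has an integral solution with $z\equiv z_0\bmod q$.
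\end{theorem}
\begin{proof}
Since $2/3<1-\delta$, we may discard the exceptions of Lemma \ref{lower}. If one of the remaining $m$ has no such solution, then $r(m+z^k)=0$ for all $z\in\cZ$. So $m$ contributes $\gg Z^2L^{-2k-2}$ to the sum in Corollary \ref{variance}.
\end{proof}

The next lemma moves a local solution into an admissible class, uniformly in $m$. We write $\Z_p[i]=\Z_p\otimes\Z[i]$.

\begin{lemma}\label{move}
For each prime $p$ and each $j\geq1$ there is an integer $J$ with the following property. Every $(\alpha,z)\in\Z_p[i]\times\Z_p$ is congruent modulo $p^j$ to a pair $(\alpha',z')$ with $\Nm\alpha'-z'^k=\Nm\alpha-z^k$ and $v_p(\Nm\alpha')\leq J$.
\end{lemma}
\begin{proof}
By compactness it is enough to find $J$ on a neighbourhood of each point. Regard $m=\Nm\alpha-z^k$ as a function on $\Z_p^3$. If $\alpha$ and $z$ are divisible by $p^{jk+2}$, take $z'=p^{2j}$. Then $m+z'^k\in p^{2jk}(1+p^4\Z_p)$, and we let $\alpha'\in\Z_p$ be a square root of this number.

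At any point other than the origin, the gradient of $m$ is nonzero. A small neighbourhood, contained in one class modulo $p^j$, therefore has analytic coordinates $(m,s)$ ranging over a product of balls in $\Q_p\times\Q_p^2$. Let $m_0$ be the value of $m$ at the given point. The locus $\Nm\alpha=0$, $z^k=-m_0$ has dimension at most $1$. So there is an $s_0$ such that $\Nm\alpha\neq0$ at $(m_0,s_0)$. For $m$ near $m_0$, the valuation of $\Nm\alpha$ at $(m,s_0)$ is constant, and we take this point as $(\alpha',z')$.
\end{proof}

\begin{lemma}\label{generators}
Let $4k\mid q$. Let $G$ be the image in $(\Z[i]/q)^\times$ of the group of elements of norm $1$ in $\prod_{p\mid q}\Z_p[i]$. Call $\gamma\in(\Z[i]/q)^\times$ \emph{good} if $\gcd(\Nm\gamma-1,k)=1$. Then $G$ is generated by $i$ and the classes $\overline\gamma/\gamma$ with $\gamma$ good.
\end{lemma}
\begin{proof}
For odd $p$, Hilbert's Theorem 90 writes each element of norm $1$ in $\Z_p[i]$ as $\overline\gamma/\gamma$ with $\gamma$ a unit. For $p=2$ this holds up to a power of $(1-i)/(1+i)=-i$. So $G$ is generated by $i$ and all classes $\overline\gamma/\gamma$.

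If $3\mid k$, then every $\gamma$ is a product of one or two classes of norm $2$ modulo $3$, so we need only consider such classes. Multiplying $\gamma$ by an element of $(\Z/q)^\times$ changes neither $\overline\gamma/\gamma$ nor the norm modulo $3$. In this way we can arrange that $\Nm\gamma\not\equiv1\bmod p$ for all primes $p\geq5$ dividing $k$.
\end{proof}

\begin{theorem}[cf.\ Theorem \ref{thmA}]\label{lift}
For every $q\geq1$, all but $O(N^{1-\delta+3\eps})$ integers $|m|\leq N$ are liftable modulo $q$.
\end{theorem}
\begin{proof}
We may assume $4k\mid q$. For each good class $\gamma$, choose $2|G|$ Gaussian primes $\varpi\equiv\gamma\bmod q$. By Dirichlet's theorem for $\Z[i]$, we can do this so that the norms of all the chosen primes are distinct rational primes. Let $q_1$ be the product of $q$ and these norms. Take $J\geq0$ as in Lemma \ref{move} for all prime powers exactly dividing $q_1$, and put $q_2=q_1^{J+3}$. These choices depend only on $k$ and $q$. We discard all $m$ that are exceptional in Theorem \ref{atz} for some class modulo $q_2$.

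Let $(\alpha_p,z_p)_p$ be a system of local solutions of \eqref{normeq} for one of the remaining $m$. Only the primes dividing $q$ matter for the conclusion. If $p=\Nm\varpi$ for a chosen $\varpi$, then the $k$-th power map modulo $p$ is bijective and every element of $\Z_p$ is a norm. We may therefore assume that $p\mid m+z_p^k$. By Lemma \ref{move} we may also assume that $v_p(\Nm\alpha_p)\leq J$ for all $p\mid q_1$.

Choose $z_0\in\Z$ with $z_0\in z_p+q_2\Z_p$ for all $p\mid q_1$. Then $m$ is $(q_2,z_0)$-admissible, so \eqref{normeq} has an integral solution $(\alpha,z)$ with $z\equiv z_0\bmod q_2$. It remains to adjust $\alpha$ without changing its norm.

For $p\mid q$ we have $\Nm\alpha/\Nm\alpha_p\in1+q^3\Z_p$. This quotient equals $s_p^2$ for some $s_p\in1+q\Z_p$, so $\alpha$ and $s_p\alpha_p$ have the same nonzero norm. If $p=\omega\overline\omega$ splits in $\Z[i]$, multiply $\alpha$ by the power of $\omega/\overline\omega$ that gives it the same valuations as $\alpha_p$ at $\omega$ and $\overline\omega$. It stays integral. Now $(s_p\alpha_p/\alpha)_{p\mid q}$ is a unit of norm $1$, and so defines a class in $G$.

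For each chosen $\varpi$, one of $\varpi$ and $\overline\varpi$ divides $\alpha$. Hence $\alpha(\overline\varpi/\varpi)^{\pm1}$ is integral for at least one sign, and these modifications can be made independently of each other. Among the $2|G|$ primes attached to $\gamma$, at least $|G|$ allow the same sign. So we can multiply the class of $\alpha$ modulo $q$ by any power of $\overline\gamma/\gamma$. We can also multiply $\alpha$ by $i$. By Lemma \ref{generators}, we reach an $\alpha$ that is congruent to $s_p\alpha_p$, and hence to $\alpha_p$, modulo $q\Z_p[i]$ for all $p\mid q$.
\end{proof}

\begin{corollary}[cf.\ Theorem \ref{thmB}]\label{soluble}
We have $\X_m(\Z)\neq\emptyset$ for all but $O(N^{1-\delta+3\eps})$ integers $|m|\leq N$.
\end{corollary}
\begin{proof}
It suffices to solve \eqref{normeq} locally. For odd $p$, one of $m$ and $m+1$ is a unit and hence a norm. For $p=2$, every unit is a $k$-th power, so we can choose $z$ with $m+z^k\in\{1,2\}$.
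\end{proof}

\section{Fifth powers}

This section does not depend on the previous ones. We return to the sign convention of \eqref{main} and take $k=5$. Like Elkies and Kaplansky for cubes, we look for identities in which $m$ is linear and $z$ is quadratic in a parameter.

\begin{lemma}\label{norm}
Suppose that $S^{10}+aS^5+bS+c$ is a sum of two squares in $\Z[S]$. Then $(M^2+aM+c)^5+b^5M$ is a sum of two squares in $\Z[M]$.
\end{lemma}
\begin{proof}
Write the given polynomial as $H\overline H$ with $H\in\Z[i][S]$. Replace $S$ by $\zeta S$ and multiply over all fifth roots of unity $\zeta$. The product $\prod_\zeta H(\zeta S)$ is a polynomial in $M=S^5$ with coefficients in $\Z[i]$, and $\prod_\zeta\overline H(\zeta S)$ is its conjugate. Finally,
\[
\prod_\zeta(M^2+aM+c+b\zeta S)=(M^2+aM+c)^5+b^5M.\qedhere
\]
\end{proof}

Expanding the squares verifies the identities
\begin{align}
\begin{split}\label{id1}
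S^{10}+22S^5-4S+130={}&(S^5-2S^3-4S^2-8S+3)^2\\
&+(2S^4+2S^3+2S^2-2S-11)^2,
\end{split}\\
\begin{split}\label{id2}
S^{10}-104S^5+192S+2512={}&(S^5-8S^3-16S^2+24S+44)^2\\
&+(4S^4+4S^3-16S^2-40S+24)^2.
\end{split}
\end{align}
Lemma \ref{norm} with $M=t-11$ turns \eqref{id1} into
\begin{equation}\label{key}
F(t):=(t^2+9)^5+1024(11-t)=F_1(t)^2+F_2(t)^2,
\end{equation}
where, as one can also check directly,
\[
F_1=t^5+18t^3+12t^2+49t+188,\qquad F_2=3t^4-4t^3+62t^2-52t+187.
\]

\begin{theorem}[cf.\ Theorem \ref{thmC} b)]\label{progressions}
For every $n\in\Z$, both of the equations
\[
x^2+y^2+(-2n^2+22n-65)^5=64n,\qquad x^2+y^2+(3-n^2)^5=972(2n+13)
\]
are soluble in integers $x,y$.
\end{theorem}
\begin{proof}
If an even number is a sum of two integral squares, then so is its half. For the first equation, note that
\[
F(11-2n)=32\bigl((2n^2-22n+65)^5+64n\bigr).
\]
For the second, apply Lemma \ref{norm} to \eqref{id2} and put $M=8n+52$. This shows that $64^5\bigl((n^2-3)^5+972(2n+13)\bigr)$ is a sum of two squares.
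\end{proof}

\begin{theorem}[cf.\ Theorem \ref{thmC} a)]\label{dyadic}
Let $m\in\Z$. For $j\geq0$ put $t_j=11-32^jm$ and $z_j=-(t_j^2+9)/2^{j+2}$. Then $m-z_j^5$ is a sum of two squares in $\Z[1/2]$. If $m\neq0$, the points of $\X_m(\Z[1/2])$ with $z\in\{z_0,z_1,\dots\}$ are Zariski dense in $\X_m\otimes\Q$.
\end{theorem}
\begin{proof}
We have $m-z_j^5=F(t_j)/32^{j+2}$. The first assertion follows from \eqref{key} and $2=\Nm(1+i)$.

Let $m\neq0$ and $j\geq1$. Then $t_j$ is odd, so $v_2(z_j)=-j-1$ and the $z_j$ are distinct. The numbers $n_j=F(t_j)/32$ are odd positive integers tending to infinity. If $j'>j$ is large and $j'\equiv j\bmod\varphi(n_j^2)$, then $n_{j'}\equiv n_j\bmod n_j^2$. So $n_{j'}$ is $n_j$ times a number greater than $1$ and coprime to $n_j$. Hence the number of distinct prime factors of $n_j$ tends to infinity along a subsequence.

Modulo $3$ we have $F_2\equiv-(t^3+t^2+t-1)$, and $F_1$ leaves the remainder $2(t^2+1)$ on division by this polynomial. So $F_1$ and $F_2$ are coprime modulo $3$. As $F_1$ is monic, their resultant is nonzero. A prime $p\equiv3\bmod4$ dividing $n_j$ divides $F_1(t_j)$ and $F_2(t_j)$, and hence the resultant. Thus all but a bounded number of the prime factors of $n_j$ are congruent to $1$ modulo $4$, and $r(n_j)\to\infty$ along the subsequence.

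The smooth conic $z=z_j$ contains at least $r(n_j)$ points of $\X_m(\Z[1/2])$. By B\'ezout's theorem, a polynomial vanishing at all these points vanishes on infinitely many of the conics. It therefore vanishes on the irreducible surface $\X_m\otimes\Q$.
\end{proof}

\end{document}
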